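\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A McKean--Vlasov equation involving hitting times:\\ a short proof of global solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bayraktar, Guo, Tang and Zhang on the absence of blow-ups for the equation $X(t)=\xi+B(t)-\alpha\PP(\tau\le t)$, where $\tau$ is the first time that $X$ reaches zero. If $\xi>0$ has a density and $\alpha\PP(\xi\le x)\le\theta x$ for some $\theta<1$ and all $x>0$, then the Fokker--Planck equation has a global classical solution, and the density of $\tau$ is at most $2\theta/(\alpha(1-\theta)\sqrt t)$. The proof combines optional stopping for a time-reversed Brownian motion with an elementary estimate for the Brownian bridge. It uses neither a local existence theorem nor self-similar solutions.
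\end{abstract}

\section{Introduction and main results}

In many large populations, each member that reaches a threshold pushes the others towards it. Examples include networks of excitatory neurons \cite{CCP,DIRT} and banks with mutual exposures \cite{HLS}. A basic mean field model of this effect is the McKean--Vlasov equation
\begin{equation}\label{MV}
X(t)=\xi+B(t)-\alpha\PP(\tau\le t),\qquad \tau:=\inf\{t\ge0:X(t)\le0\}.
\end{equation}
Here $\alpha>0$, the variable $\xi$ has a density $p_0$ on $(0,\infty)$, and $B$ is an independent standard Brownian motion. The density $p(t,\cdot)$ of $X(t)$ on $\{\tau>t\}$ and the density $N$ of $\tau$ are governed by the Fokker--Planck equation
\begin{equation}\label{FP}
\left\{\begin{array}{ll}
p_t=\frac12p_{xx}+\alpha N(t)p_x, & t>0,\ x>0,\\[2pt]
N(t)=\frac12p_x(t,0),\quad p(t,0)=0,\qquad & t>0,\\[2pt]
p(0,x)=p_0(x), & x>0.
\end{array}\right.
\end{equation}
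After a change of frame, this is the supercooled Stefan problem. When the feedback is strong, $N$ blows up in finite time \cite{CCP,HLS}. Solutions that continue through the blow-ups are studied in \cite{CRS,DNS,Mu}.

Bayraktar, Guo, Tang and Zhang \cite[Theorem 1.1]{BGTZ} found a criterion that excludes blow-ups. They assume
\begin{equation}\label{H}
\limsup_{x\to0+}p_0(x)<\frac1\alpha,\qquad \lim_{x\to\infty}p_0(x)=0,\qquad \int_0^x(1-\alpha p_0(y))\,dy>0\quad\text{for all }x>0.
\end{equation}
Their conclusion is that a weak solution which exists for a short time exists for all time, is classical for $t>0$, and satisfies
\begin{equation}\label{old}
N(t)\le C\alpha^{-1}\big(1+\alpha^{-1}+(1+\alpha^{1/2})t^{-1/2}+(\ln t)^2\big),\qquad t>0.
\end{equation}
Their proof first makes the solution classical by means of local existence, uniqueness and continuation theorems, including those of \cite{CGGS,FP}. It then uses two comparison principles and a series of barrier estimates to show that the free boundary crosses certain self-similar free boundaries only once.

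The theorem has since been used to prove continuity and uniqueness for borderline data \cite{BH}, and to obtain classical solutions for non-integrable data \cite[Appendix A]{BFH}. Both works build on \cite{BGTZ} rather than replace its argument. Munoz \cite{Mu} describes the singular times for arbitrary initial densities, using blow-up analysis for an obstacle problem. Since \eqref{H} is an elementary condition, one may ask for an elementary proof.

\begin{question}
Can the bound on $N$ be read off directly from \eqref{MV}, before anything is known about the regularity of the solution?
\end{question}

We show that it can. Our weak solutions are those of \cite{BGTZ}.

\begin{definition}
Let $0<T\le\infty$. Non-negative functions $p\in L^\infty([0,T);L^1(\R^+))$ and $N\in L^1_{\rm loc}([0,T))$ form a weak solution to \eqref{FP} on $[0,T)$ if
\begin{multline}\label{weak}
\int_0^\infty p(t,x)\phi(t,x)\,dx-\int_0^\infty p_0(x)\phi(0,x)\,dx\\
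=\int_0^t\!\int_0^\infty p\,\big(\phi_t+\tfrac12\phi_{xx}-\alpha N\phi_x\big)\,dx\,dr-\int_0^tN(r)\phi(r,0)\,dr
\end{multline}
whenever $t<T$ and $\phi\in C^\infty([0,t]\times[0,\infty))$ is bounded together with $\phi_t,\phi_x,\phi_{xx}$.

A weak solution on $[0,\infty)$ is classical if, after modification on null sets, the following hold: $N$ is continuous on $(0,\infty)$; $p\in C^{1,2}((0,\infty)^2)$; $p$ and $p_x$ are continuous on $(0,\infty)\times[0,\infty)$ and tend to $0$ as $x\to\infty$; the first two lines of \eqref{FP} hold pointwise; and $p(t,\cdot)\to p_0$ in $L^1$ as $t\to0$.
\end{definition}

Write $F(x):=\int_0^xp_0(y)\,dy$.

\begin{theorem}\label{main}
Let $p_0$ be a probability density on $(0,\infty)$ with
\begin{equation}\label{theta}
\theta:=\sup_{x>0}\frac{\alpha F(x)}{x}<1.
\end{equation}
Then \eqref{FP} has a weak solution on $[0,\infty)$, and every weak solution on an interval $[0,T)$ extends to $[0,\infty)$. Every weak solution on $[0,\infty)$ is classical and satisfies
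\begin{equation}\label{new}
N(t)\le\frac{2\theta}{\alpha(1-\theta)\sqrt t},\qquad t>0.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{BGTZ}. Indeed, under \eqref{H} the continuous function $\alpha F(x)/x$ is less than $1$ on $(0,\infty)$, has upper limit less than $1$ at zero, and tends to $0$ at infinity. So \eqref{theta} holds, and \eqref{new} gives \eqref{old} with $C=2\theta/(1-\theta)$. In \cite{BGTZ} the constant $C$ is said to depend only on $p_0$. This has to be read with $\alpha$ fixed, since no constant works for all $\alpha$ allowed by \eqref{H}; see Remark \ref{rem:const}. Theorem \ref{main} also removes the assumptions of short-time existence and of decay of $p_0$, and its bound tends to zero as $t\to\infty$.

The idea is as follows. Put $\Lambda(t)=\alpha\int_0^tN$ and
\[
u(t,x)=p(t,x-\Lambda(t)),\qquad w(t,x)=\int_{\Lambda(t)}^x(1-\alpha u(t,y))\,dy .
\]
For a smooth solution, $u$ and $w$ both solve the heat equation in $\{x>\Lambda(t)\}$ and both vanish at $x=\Lambda(t)$, where $\alpha u_x=2\Lambda'$ and $w_x=1$. Hence an inequality $\alpha u\le Kw$ forces $\Lambda'\le K/2$. Moreover $u$ and $w$ are obtained from their initial values by the same positive kernel, so such an inequality is a linear estimate. We prove the kernel representation of $w$ without assuming even that $\Lambda$ is continuous. The estimate then applies to the solution produced by monotone iteration, which is global from the start.

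\bigskip
\noindent{\bf Organization of the paper}: Section \ref{sec2} contains the proof of Theorem \ref{main}, followed by remarks on the constant and on uniqueness.

\section{Solutions to the Fokker--Planck equation \eqref{FP}}\label{sec2}

Several ingredients come from earlier work. The function $w$ is the space derivative of the twice integrated unknown used in \cite{FP,BGTZ}. Up to a constant factor and a linear function of $x$, the combination $\alpha u-Kw$ is the one that \cite[Section 2.2]{BGTZ} compares with its self-similar counterpart; here it is compared with zero. The fixed point map below goes back to \cite{DIRT}. We write it with a running maximum as in \cite{LS,MS}, and iterate it as in \cite{CRS}. Time reversal is used for density bounds in \cite{HLS}, and density bounds are converted into bounds on the increments of $\Lambda$ in \cite{DNS}. No result of these papers is assumed: we use only textbook properties of Brownian motion.

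Section \ref{sec21} relates \eqref{FP} to the fixed point problem through two linear lemmas. The core of the argument is Section \ref{sec22}, which compares $u$ with $w$. Section \ref{sec23} completes the proof.

\subsection{Preliminaries}\label{sec21}

Let $Y(t):=\xi+B(t)$ and $G(t,x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. For $z>0$, the time at which $z+B$ first hits zero has density
\[
f_z(t):=\frac zt\,G(t,z)=-G_x(t,z)=G_x(t,-z).
\]

\smallskip
\noindent{\bf Fronts}: Let $\mathcal M$ be the set of non-decreasing functions $\Lambda:[0,\infty)\to[0,\alpha]$ with $\Lambda(0)=0$. No continuity is required. For $\Lambda\in\mathcal M$ set
\[
M(t):=\sup_{0\le r\le t}(\Lambda(r)-B(r)),\qquad A_t:=\{Y\ge\Lambda\text{ on }[0,t]\}=\{\xi\ge M(t)\},
\]
and
\begin{equation}\label{Gamma}
\Gamma\Lambda(t):=\alpha\PP(A_t^c)=\alpha\E F(M(t)).
\end{equation}
The map $\Gamma:\mathcal M\to\mathcal M$ preserves order, and $\Gamma\Lambda(t)$ depends only on the restriction of $\Lambda$ to $[0,t]$. We call $\Lambda$ a \emph{front} if $\Gamma\Lambda=\Lambda$. For any $\Lambda\in\mathcal M$, let $u(t,\cdot)$ be the density of $Y(t)$ on $A_t$. It vanishes on $(-\infty,\Lambda(t))$.

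Suppose that $\Lambda$ is continuous, and let $\tau$ be the first zero of $X:=Y-\Lambda$. Then $\{\tau>t\}=\{\xi>M(t)\}$, which equals $A_t$ up to a null set because $\xi$ has a density. Thus $\Gamma\Lambda(t)=\alpha\PP(\tau\le t)$, and this function is continuous by \eqref{Gamma}. In particular, a continuous front solves \eqref{MV}.

\begin{lemma}\label{L:weak}
Let $(p,N)$ be a weak solution on $[0,T)$, and let $\Lambda(t):=\alpha\int_0^{t\wedge T}N$. Then $\Lambda\in\mathcal M$, and for $t<T$ we have $\Gamma\Lambda(t)=\Lambda(t)$ and $p(t,\cdot)=u(t,\cdot+\Lambda(t))$ a.e.
\end{lemma}

\begin{proof}
Put $s:=\Lambda/\alpha$. Taking $\phi\equiv1$ in \eqref{weak} gives $s(t)=1-\int p(t,x)\,dx$ for $t<T$, so $\Lambda\in\mathcal M$. Let $\tilde p(t,x):=u(t,x+\Lambda(t))$ and $\tilde s(t):=\PP(\tau\le t)$, and extend $p$ by zero to $x<0$. For $\phi\in C_c^\infty(\R)$ and $t<T$,
\[
\int p(t,\cdot)\phi=\int p_0\phi+\int_0^t\!\int p(r,\cdot)\big(\tfrac12\phi''-\Lambda'(r)\phi'\big)\,dx\,dr-\phi(0)s(t).
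\]
By It\^o's formula for $\phi(X(t\wedge\tau))$, the pair $(\tilde p,\tilde s)$ satisfies the same identity.

Let $\kappa$ be a smooth probability density supported in $(0,\varepsilon)$, let $\check\kappa(x):=\kappa(-x)$, and set $g:=p*\kappa-\tilde p*\check\kappa$, with convolution in $x$. The two identities give, for each $x$,
\[
dg=\big(\tfrac12g_{xx}+\Lambda'g_x\big)\,dt-\kappa\,ds+\check\kappa\,d\tilde s .
\]
All space derivatives of $g$ are bounded in $L^1(\R)$, uniformly in $t$. Take a smooth convex $j$ with $j=0$ on $(-\infty,0]$ and $j'\le1$. Since $p*\kappa=0$ on $(-\infty,0]$, we have $g\le0$ there, and so $j'(g)\check\kappa=0$. The chain rule and integration by parts yield
\[
d\int j(g)\,dx=-\frac12\Big(\int j''(g)g_x^2\,dx\Big)dt-\Big(\int j'(g)\kappa\,dx\Big)ds\le0 .
\]
Letting $j(z)\uparrow z_+$, we get $\int g(t,x)_+\,dx\le\|p_0*\kappa-p_0*\check\kappa\|_{L^1}$. As $\varepsilon\to0$, this gives $p(t,\cdot)\le\tilde p(t,\cdot)$ a.e. Exchanging the two pairs gives equality. Comparing total masses, we obtain $s(t)=\tilde s(t)$.
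\end{proof}

The next lemma goes in the other direction. It is a version of the classical jump relation for heat potentials; compare \cite{Fr,Pe}.

\begin{lemma}\label{L:reg}
Let $\Lambda$ be a front of the form $\Lambda(t)=\alpha\int_0^tN$, where $0\le N(t)\le Ct^{-1/2}$ for some $C$. Then $p(t,x):=u(t,x+\Lambda(t))$ and $N$ form a weak solution on $[0,\infty)$, and this solution is classical.
\end{lemma}

\begin{proof}
Since $\Lambda$ is a continuous front, $N$ is the density of $\tau$. It\^o's formula for $\phi(t\wedge\tau,X(t\wedge\tau))$ gives \eqref{weak}. By the strong Markov property at $\tau$, a version of $u$ is
\begin{equation}\label{duhamel}
u(t,x)=\int_0^\infty G(t,x-y)p_0(y)\,dy-\int_0^tG(t-r,x-\Lambda(r))N(r)\,dr,\qquad x\in\R .
\end{equation}
This version is continuous on $(0,\infty)\times\R$, so it vanishes for $x\le\Lambda(t)$. The formula also shows that $u$ is smooth with $u_t=\frac12u_{xx}$ for $x>\Lambda(t)$, that $u,u_x\to0$ as $x\to\infty$, and that $u(t,\cdot)\to p_0$ in $L^1$ as $t\to0$.

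To find the boundary derivative, define
\begin{multline*}
R(t,x):=\int_0^\infty G_x(t,x+\Lambda(t)-y)p_0(y)\,dy\\
-\int_0^t\big[G_x(t-r,x+\Lambda(t)-\Lambda(r))-G_x(t-r,x)\big]N(r)\,dr .
\end{multline*}
We have $|G_{xx}(t-r,\cdot)|\le(t-r)^{-3/2}$ and $\Lambda(t)-\Lambda(r)\le2\alpha C(t-r)/\sqrt t$. So the bracket is bounded by $2\alpha C/\sqrt{t(t-r)}$, and $R$ is continuous on $(0,\infty)\times\R$. For $x>0$, differentiating \eqref{duhamel} in space at the two points $\Lambda(t)\pm x$ gives
\[
p_x(t,x)=R(t,x)+(f_x*N)(t),\qquad 0=R(t,-x)-(f_x*N)(t),
\]
where $(f_x*N)(t)=\int_0^tf_x(t-r)N(r)\,dr$. As $x\downarrow0$, the probability densities $f_x$ concentrate at $0$, so $f_x*N\to N$ in $L^1$. By the second identity, $R(\cdot,0)$ is a continuous version of $N$. Adding the identities gives $p_x(t,x)=R(t,x)+R(t,-x)$. Hence $p_x$ is continuous up to $x=0$, with $p_x(t,0)=2N(t)$. Finally, $\Lambda$ is now $C^1$ on $(0,\infty)$, and the chain rule gives the first line of \eqref{FP}.
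\end{proof}

\subsection{Comparison lemmas}\label{sec22}

Fix $\Lambda\in\mathcal M$, $t>0$ and $x\ge\Lambda(t)$. Let $q(y)$ be the probability that a Brownian bridge from $y$ at time $0$ to $x$ at time $t$ is $\ge\Lambda$ on all of $[0,t]$. Set $k(y):=G(t,x-y)q(y)$, which vanishes for $y<0$. Conditioning on the endpoints of $Y$ shows that we may take
\begin{equation}\label{uk}
u(t,x)=\int_0^\infty k(y)p_0(y)\,dy .
\end{equation}
For a front, the same kernel also represents $w$.

\begin{lemma}\label{L:id}
If $\Lambda$ is a front, then
\[
w(t,x):=\int_{\Lambda(t)}^x(1-\alpha u(t,y))\,dy=\int_0^\infty k(y)\,(y-\alpha F(y))\,dy .
\]
\end{lemma}

\begin{proof}
Let $Z(r):=x+B(r)-B(t)$ for $0\le r\le t$. Read backwards from time $t$, this is a Brownian motion started at $x$, and $k$ is the density of $Z(0)$ on the event
\[
S:=\{Z\ge\Lambda\text{ on }[0,t]\}=\{Z(0)\ge M(t)\}.
\]
Since $\Lambda(t)=\alpha\PP(A_t^c)$ and $\{Y(t)<x\}=\{\xi<Z(0)\}$, we have
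\begin{equation}\label{xw}
x-w(t,x)=\alpha\PP\big(A_t^c\cup\{Y(t)<x\}\big)=\alpha\E F\big(M(t)\vee Z(0)\big).
\end{equation}

Put $\rho:=\sup\{r\le t:Z(r)<\Lambda(r)\}$ on $S^c$, and $\rho:=0$ on $S$. We claim that
\begin{equation}\label{rho}
Z(\rho)=\Lambda(\rho)\quad\text{and}\quad M(t)\vee Z(0)=M(\rho)\qquad\text{on }S^c .
\end{equation}
Indeed, $Z(r)<\Lambda(r)\le\Lambda(\rho)$ on the set defining $\rho$, while $Z(r)\ge\Lambda(r)\ge\Lambda(\rho)$ if $r>\rho$ or $r=t$. Continuity of $Z$ gives the first equality. The second holds because $\Lambda(r)-B(r)-Z(0)=\Lambda(r)-Z(r)$ is zero at $r=\rho$ and non-positive afterwards. The first equality also shows that the supremum defining $\rho$ is not attained, so $S^c=\{\rho>0\}$.

The event $\{\rho>r\}$ depends only on $Z|_{[r,t]}$. Thus $t-\rho$ is a stopping time for the right-continuous filtration of the backward motion. By the strong Markov property, given $\rho$, the process $(Z(\rho-r)-Z(\rho))_{0\le r\le\rho}$ is a standard Brownian motion. So is its time reversal, which is $(B(r))_{0\le r\le\rho}$. Therefore
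\[
\alpha\E\big[F(M(\rho))\,\big|\,\rho\big]=\Gamma\Lambda(\rho)=\Lambda(\rho).
\]
Together with \eqref{xw} and \eqref{rho}, this gives
\[
x-w(t,x)=\E[\alpha F(Z(0));S]+\E[Z(\rho);S^c].
\]
On the other hand, optional stopping gives $x=\E[Z(0);S]+\E[Z(\rho);S^c]$. Subtracting proves the lemma.
\end{proof}

The second lemma does not use the fixed point equation.

\begin{lemma}\label{L:ker}
For every $\Lambda\in\mathcal M$,
\[
\alpha u(t,x)\le\frac{4\theta}{\sqrt t}\int_0^\infty y\,k(y)\,dy .
\]
\end{lemma}

\begin{proof}
By Doob's time change, the bridge from $x+z$ to $x$ can be written as
\[
r\mapsto x+(1-r/t)(z+B(v)),\qquad v=\frac{rt}{t-r},\quad 0\le r<t.
\]
Hence
\[
q(x+z)=\PP\big(z+B(v)\ge b(v)\text{ for all }v\ge0\big),\qquad b(v):=\frac{\Lambda(r)-x}{1-r/t}\le0 .
\]
In particular, $q$ is non-decreasing. If $z>0$, the constraint cannot fail before $z+B$ hits zero. The strong Markov property then gives $q(x+z)=\int_0^\infty f_z(v)\chi(v)\,dv$, where $\chi(v):=\PP(B\ge b(v+\cdot)\text{ on }[0,\infty))$ does not depend on $z$. Since $f_z(v)/z$ decreases in $z$, the ratio $q(x+z)/z$ is non-increasing for $z>0$.

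Set $c:=q(x+\sqrt t)/\sqrt{2\pi t}$. The two monotonicity properties give, for all $z\in\R$,
\begin{equation}\label{two}
c\,e^{-z^2/2}\,1_{\{z\ge1\}}\le k(x+z\sqrt t)\le c\,(1\vee z)\,e^{-z^2/2}\le c\,e^{-(z-1)_+},
\end{equation}
where the last step uses $z\le e^{z-1}$ and $(z-2)^2\ge0$.

For every non-increasing $g\ge0$ we have $\alpha\int_0^\infty gp_0\le\theta\int_0^\infty g$. For $g=1_{(0,a)}$ this is the definition of $\theta$, and the general case follows by integrating over level sets. Applying it to the last function in \eqref{two}, we get from \eqref{uk} that
\[
\alpha u(t,x)\le\theta c\,(x+2\sqrt t).
\]
Since $x\ge0$, $\int_1^\infty e^{-z^2/2}dz>\frac14$ and $\int_1^\infty ze^{-z^2/2}dz>\frac12$, the lower bound in \eqref{two} gives
\[
\int_0^\infty y\,k(y)\,dy\ge c\sqrt t\int_1^\infty(x+z\sqrt t)\,e^{-z^2/2}\,dz\ge\frac{c\sqrt t}{4}\,(x+2\sqrt t).
\]
The last two displays prove the lemma.
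\end{proof}

We now combine the two lemmas to bound the speed of a front. The same computation excludes jumps.

\begin{lemma}\label{L:speed}
Assume \eqref{theta}, and let $K(t):=4\theta/((1-\theta)\sqrt t)$. Then every front $\Lambda$ is absolutely continuous on $[0,\infty)$, and $\Lambda'\le K/2$ a.e.
\end{lemma}

\begin{proof}
Fix $t>0$ and write $K=K(t)$. Since $y-\alpha F(y)\ge(1-\theta)y$, Lemmas \ref{L:id} and \ref{L:ker} give
\[
\alpha u(t,x)\le Kw(t,x)\qquad\text{for all }x\ge\Lambda(t).
\]
Equivalently, $w_x\ge1-Kw$ for a.e.\ such $x$. As $w(t,\Lambda(t))=0$, it follows that
\begin{equation}\label{wlow}
Kw(t,\Lambda(t)+z)\ge1-e^{-Kz},\qquad z\ge0 .
\end{equation}

Let $0<h<K^{-2}$, and put $\delta:=\Lambda(t+h)-\Lambda(t)$ and $D:=\max_{0\le r\le h}(B(t)-B(t+r))$. The variable $D$ is independent of $\xi$ and $B|_{[0,t]}$, and has the law of $|B(h)|$. So $\E D^2=h$ and $\E D\le\sqrt h$. On $A_t\setminus A_{t+h}$ we have $Y(t)<\Lambda(t)+\delta+D$. Hence
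\[
\delta=\alpha\PP(A_t\setminus A_{t+h})\le\E\int_{\Lambda(t)}^{\Lambda(t)+\delta+D}\alpha u(t,y)\,dy=\delta+\E D-\E\,w(t,\Lambda(t)+\delta+D).
\]
Cancelling $\delta$ and using \eqref{wlow}, we obtain
\[
e^{K\delta}(1-K\E D)\le\E e^{-KD}\le1-K\E D+\tfrac12K^2h .
\]
Since $e^{K\delta}-1\ge K\delta$, this implies
\[
\Lambda(t+h)-\Lambda(t)\le\frac{Kh}{2(1-K\sqrt h)} .
\]
Summing over partitions of $[a,b]\subset(0,\infty)$ with mesh tending to zero gives $\Lambda(b)-\Lambda(a)\le\frac12\int_a^bK(t)\,dt$.

It remains to check continuity at zero. As $t\downarrow0$ we have $M(t)\to\Lambda(0+)$. So $\Lambda(0+)=\alpha F(\Lambda(0+))\le\theta\Lambda(0+)$, and $\Lambda(0+)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec23}

\begin{proof}[Proof of Theorem \ref{main}]
If a weak solution $(p,N)$ on $[0,T)$ is given, where $T\le\infty$, let $\Lambda_0(t):=\alpha\int_0^{t\wedge T}N$. For the existence statement, take instead $\Lambda_0:=0$ and $T:=0$. By Lemma \ref{L:weak}, $\Gamma\Lambda_0=\Lambda_0$ on $[0,T)$. Since $\Gamma\Lambda_0$ is non-decreasing, while $\Lambda_0$ is continuous and constant after $T$, we have $\Gamma\Lambda_0\ge\Lambda_0$ everywhere.

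The iterates $\Lambda_n:=\Gamma^n\Lambda_0$ therefore increase to some $\Lambda\in\mathcal M$, and they all equal $\Lambda_0$ on $[0,T)$. Exchanging two suprema shows that $\sup_{r\le t}(\Lambda_n(r)-B(r))$ increases to $\sup_{r\le t}(\Lambda(r)-B(r))$. As $F$ is continuous, we may pass to the limit in \eqref{Gamma}, so $\Lambda$ is a front.

By Lemma \ref{L:speed}, $\Lambda$ is absolutely continuous with $\Lambda'\le K/2$ a.e. By Lemma \ref{L:reg}, the pair $\big(u(t,x+\Lambda(t)),\,\Lambda'(t)/\alpha\big)$ is a weak solution on $[0,\infty)$ and is classical. Since $\Lambda'$ is then continuous, $\Lambda'\le K/2$ holds for every $t>0$, which is \eqref{new}. By Lemma \ref{L:weak}, this solution coincides with the given one on $[0,T)$.
\end{proof}

\begin{remark}[Dependence on $\alpha$]\label{rem:const}
The density $p_0=1_{(0,1)}$ satisfies \eqref{H} for every $\alpha<1$. Suppose that \eqref{old} held with a single $C$ for all $\alpha\in[\frac12,1)$. Then $\ell_\alpha:=\liminf_{t\to0}\Lambda(t)/\sqrt t$ would be bounded in $\alpha$. Since $M(t)\ge(\Lambda(t)-B(t))_+$, scaling and Fatou's lemma in \eqref{Gamma} give $\ell_\alpha\ge\alpha\E(\ell_\alpha-B(1))_+$. A limit point $\ell$ as $\alpha\uparrow1$ would satisfy $\ell\ge\E(\ell-B(1))_+>\ell$, which is impossible. So the constant in \eqref{old} must depend on $\alpha$ as well as on $p_0$. Ours is uniform on $(0,\alpha_0]$ for any $\alpha_0$ satisfying \eqref{H}.
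\end{remark}

\begin{remark}[Uniqueness]
Uniqueness was not needed above, but it follows from the transform identity of Blore and Hambly \cite{BH}. Under \eqref{theta}, for any front, optional stopping of $e^{-Y(t)-t/2}$ at $\tau$ gives
\[
\alpha\E e^{-\xi}=\int_0^\infty e^{-\Lambda(t)-t/2}\Lambda'(t)\,dt=1-\frac12\int_0^\infty e^{-\Lambda(t)-t/2}\,dt .
\]
So the last integral is the same for all fronts. Every front is continuous and lies above the front $\lim_n\Gamma^n0$, and hence equals it. By Lemma \ref{L:weak}, the global weak solution is unique.
\end{remark}

\end{document}
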